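\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Inverse Problem in Classical Mechanics\\ of Relativistic Particle with Colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tp}{^{\top}}
\newcommand{\statement}[2]{\par\medskip\noindent{\bf Statement #1.} {\em #2}\par\medskip}

\begin{document}
\maketitle \vspace{-8ex}
\begin{abstract}
Hamiltonian descriptions of a pointlike particle whose world lines obey the
Wong equations are classified. The gauge group and the number of intrinsic
variables are arbitrary, and no symmetry is imposed. The only prescribed
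brackets are those of the position coordinates, which commute. It is proved
that in a generic gauge field, and also in a generic local solution of the
Yang--Mills equations, the world lines fix all brackets of position, velocity
and colour up to one conserved factor, the inverse mass. Wherever this factor
is non-zero the system is locally a minimally coupled one. Thus the splitting
into external and internal dynamics, known for a particular family of
Lagrangians, is compulsory. For regular Lagrangians given by one local
expression in the gauge potentials the result holds in every field.
\end{abstract}


\section{Introduction}

The Wong equations \cite{wong} for a particle with isospin or colour can be
obtained from many variational principles. Among them are the Kaluza--Klein
action \cite{kerner}, the action linear in the gauge potentials \cite{bmss},
and the minimal coupling of symplectic geometry \cite{swm}; for recent
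developments see \cite{recent}. Duviryak \cite{duv} included the first two in
a family of Lagrangians on a principal bundle which contains an arbitrary
function on the Lie algebra. For each member of the family he found the Wong
equations together with an internal dynamics free of gauge potentials, the
two being linked only by integrals of motion. His result leaves open which
other descriptions exist, and whether they split in the same way.

The closest results in the converse direction extend Feynman's derivation of
the Lorentz force \cite{dyson} to intrinsic variables \cite{tanimura,sy}; see
also the review \cite{cims}. Refs.~\cite{tanimura,sy} postulate the brackets of
position with velocity, of position with colour and of the colour components,
take the mass to be a constant, and deduce the force. There are also results
in which all configuration variables are observed. For a closed second-order
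system, commuting coordinates are tied to the existence of a Lagrangian
\cite{hs}, whose ambiguity is analysed in \cite{henneaux}. A generic metric is
fixed up to a factor by its unparameterized geodesics \cite{matveev}. In our
problem the intrinsic variables are hidden, and neither their number nor their
equations of motion are given.

Here we start from the world lines alone and derive the brackets that are
postulated in the Feynman scheme. In Section 2 we introduce the notion of a
rigid gauge field. In Section 3 we classify the descriptions of a massive
particle in such a field, show that all of them split, and locate among them
the family of Ref.~\cite{duv}. In Section 4 we prove that non-rigid fields have
infinite codimension, both among all fields and among Yang--Mills solutions.
Section 5 removes the rigidity assumption for Lagrangians which work in all
fields at once. The scope of the results is discussed in Section 6.


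\section{Kinematics of Wong world lines}

Let $U$ be an open subset of Minkowski space with signature $(-,+,+,+)$ and
coordinates $x=(t,\bx)$. Let $G$ be a real Lie group of dimension $n\ge1$, with
Lie algebra $\cG$ and $[e_a,e_b]=c_{ab}^ce_c$. No metric on $\cG$ is needed. A
gauge field is given by $\cG$-valued potentials $A_\mu$ on $U$, and
$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]$. All objects are
smooth, and $i,j=1,2,3$.

Denote by $u_i$ the spatial components of the four-velocity and put
$\gamma=\sqrt{1+|u|^2}$, $v^\nu=(1,u_i/\gamma)$. A world line feels only the ratio
$k\in\cG^*$ of colour to mass. In terms of this ratio the Wong equations read
\begin{equation}\label{wong}
\dot x^i=v^i,\qquad \dot u_i=k\cdot F_{i\nu}v^\nu,\qquad
\dot k_a=k\cdot[A_\nu v^\nu,e_a],
\end{equation}
where the overdot is $d/dt$. The last equation is linear, so $k$ vanishes
either always or never. We call a solution {\em charged} if $k\ne0$.

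In the variables $z=(x^i,\pi_i,k_a)$, where $\pi_i=u_i+k\cdot A_i$,
eqs.~(\ref{wong}) have the known Hamiltonian form \cite{swm}
\begin{equation}\label{ham}
\dot z^I=\Lambda^{IJ}\frac{\partial h}{\partial z^J},\qquad
h(t,z)=\gamma-k\cdot A_0 .
\end{equation}
The non-zero components of the Poisson tensor $\Lambda$ are, up to skew symmetry,
\begin{equation}\label{Lambda}
\Lambda(dx^i,d\pi_j)=\delta^i_j,\qquad \Lambda(dk_a,dk_b)=c_{ab}^ck_c .
\end{equation}

Fix a solution on an open time interval containing $t_0$. The deviation of
neighbouring world lines is described by the $3\times(6+n)$ matrix
$\Xi(t)=\partial\bx(t)/\partial z(t_0)$. Let $V$ be the space of constant skew
matrices $B$ of order $6+n$ such that
\begin{equation}\label{X}
X(t)\equiv\Xi(t)\,B\,\Xi(t)\tp=0
\end{equation}
on the whole interval. If $B$ is the matrix of brackets of the initial data,
then $X^{ij}(t)=\{x^i(t),x^j(t)\}$. The flow (\ref{ham}) preserves $\Lambda$, so
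$\Lambda(z(t_0))\in V$.

We call the gauge field {\em rigid} if $\dim V=1$ for every charged solution on
every interval, however short. This notion does not depend on $t_0$, on the
coordinates $z$, or on the inertial frame. Indeed, $B$ is a bivector on the
manifold of solutions, and $\Xi(t)$ assigns to a variation of the solution the
displacement of the world line at a given point, taken modulo its tangent.


\section{Dynamics of particle in a rigid gauge field}

By a {\em model} of the particle we mean a finite-dimensional manifold of
states $\cE$ with a Poisson bracket, an evolution vector field $\Gamma$ and a
position map $x=(t,\bx):\cE\to U$, subject to three conditions:
\begin{description}
\item[i)] $\Gamma t=1$, $\{t,\,\cdot\,\}=0$, and the flow of $\Gamma$ preserves the
bracket;
\item[ii)] $\{x^i,x^j\}=0$;
\item[iii)] the world line of each trajectory is that of some solution of
eqs.~(\ref{wong}), and this solution is charged for a dense set of states.
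\end{description}
An isomorphism of models preserves $x$, $\Gamma$ and the bracket.

Conditions i) and ii) hold automatically for any regular Lagrangian
$L(t,\bx,\eta,\dot\bx,\dot\eta)$, i.e., one with a non-degenerate Hessian in the
velocities, whatever the number of intrinsic coordinates $\eta$. They hold also
for non-degenerate higher-order Lagrangians in the Ostrogradsky form.
Condition iii) does not presuppose a colour variable on $\cE$. Neither gauge
invariance nor Poincar\'e invariance is required.

Minimal coupling \cite{swm}, with a variable mass as in \cite{duv}, gives the
following {\em standard models}. Let $Y$ be a Poisson manifold carrying
functions $q_a$, with $q\ne0$ on a dense set, and a nowhere vanishing function
$M$, such that
\begin{equation}\label{Y}
\{q_a,q_b\}=c_{ab}^cq_c,\qquad \{M,q_a\}=0 .
\end{equation}
On $\cE=U\times\R^3\times Y$ take the product bracket with
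$\{x^i,p_j\}=\delta^i_j$, and put $\Gamma=\partial_t+\{\,\cdot\,,H\}$, where
\begin{equation}\label{H}
H=M\,h\!\left(t,\bx,\frac pM,\frac qM\right)
=\operatorname{sgn}M\,\sqrt{M^2+{\textstyle\sum_i}(p_i-q\cdot A_i)^2}-q\cdot A_0 .
\end{equation}
The variables $z=(\bx,p/M,q/M)$ commute with $M$, and their mutual brackets are
$\Lambda/M$. Hence $M$ is conserved and $z$ obeys eqs.~(\ref{ham}). This is the
{\em external dynamics}. For a function $\varphi$ on $Y$, eq.~(\ref{H}) gives
$\dot\varphi=\gamma^{-1}\{\varphi,M\}-\{\varphi,q_a\}A^a_\nu v^\nu$. The functions
commuting with all $q_a$ form a Poisson algebra which contains $M$. In the
proper time $\tau$ they evolve by the closed equations
\begin{equation}\label{int}
d\varphi/d\tau=\{\varphi,M\},
\end{equation}
in which the gauge field is absent. This is the {\em internal dynamics}.

If $Y$ is symplectic, with a local canonical 1-form $\theta$, we can eliminate
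$p$ from the action $\int(p_idx^i+\theta-H\,dt)$. This yields, in an arbitrary
parameterization, the Lagrangian
\begin{equation}\label{L}
L=\theta(\dot y)+q(y)\cdot A_\mu\dot x^\mu-M(y)|\dot x|,\qquad
|\dot x|=\sqrt{-\dot x_\mu\dot x^\mu},\quad y\in Y.
\end{equation}

Our first result is the converse of this construction.

\statement{A}{Let the gauge field be rigid. In any model, $k$ is a uniquely
defined smooth function on $\cE$, and there is an integral of motion $\chi$ such
that
\begin{equation}\label{main}
\{z^I,z^J\}=\chi\,\Lambda^{IJ}(z),\qquad \{\chi,z^I\}=0 .
\end{equation}
Near each state with $\chi\ne0$ the model is isomorphic to an open part of a
standard model with $M=1/\chi$. The germ of the triple $(Y,q,M)$ is unique up to
isomorphism.}

We begin by recovering the colour. Let $\Phi_\sigma$ be the flow of $\Gamma$. The
velocities $v^i=\Gamma x^i$, and hence $u_i$, are smooth on $\cE$. Solve the third
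of eqs.~(\ref{wong}) along the world line of a state $\xi$ and insert the result
in the second. For the initial value $k$ this gives linear equations
\begin{equation}\label{lin}
(\Gamma u)(\Phi_\sigma\xi)=N_\sigma(\xi)\,k,\qquad |\sigma|<\varepsilon,
\end{equation}
where the maps $N_\sigma(\xi):\cG^*\to\R^3$ are smooth in $\xi$. By iii) these
equations have a solution $k$.

Suppose that all $N_\sigma(\xi)$ annihilate some $\kappa\ne0$. Then the Wong
solutions with initial values $k+c\kappa$, $c\in\R$, share one world line. At a
charged member of this family, differentiation in $c$ gives a vector
$\zeta\ne0$ with $\Xi(t)\zeta\equiv0$. All bivectors $\zeta\wedge\zeta'$ then belong
to $V$, contrary to rigidity. Thus the kernels of the maps $N_\sigma(\xi)$ have
zero intersection. Finitely many values of $\sigma$ suffice for this, and the
same values suffice at nearby states. So eqs.~(\ref{lin}) determine $k$ uniquely
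and, by Cramer's rule, smoothly. We have obtained smooth functions $z^I$ on
$\cE$ which obey eqs.~(\ref{ham}) along trajectories.

Next we find their brackets. The functions $x^i\circ\Phi_\sigma$ are expressed
through $t$ and $z$ by the Wong flow. They commute by i) and ii), while $t$
commutes with everything. By the chain rule the matrix
$B^{IJ}=\{z^I,z^J\}(\xi)$ satisfies eq.~(\ref{X}). If $k(\xi)\ne0$, rigidity gives
$B=\chi\Lambda$ with $\chi=\{x^1,\pi_1\}$. This identity extends to all of $\cE$ by
continuity. Since $\Phi_\sigma$ preserves the bracket and the Wong flow preserves
$\Lambda$, we have $\chi\circ\Phi_\sigma=\chi$.

The Jacobi identities for the bracket and for $\Lambda$ now imply
\[
\{z^I,\chi\}\Lambda^{JK}+\{z^J,\chi\}\Lambda^{KI}+\{z^K,\chi\}\Lambda^{IJ}=0 .
\]
For a given $z^I$ choose a pair $(z^J,z^K)=(x^i,\pi_i)$ not containing it. By
eq.~(\ref{Lambda}) only the first term remains, so $\{z^I,\chi\}=0$. This proves
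eqs.~(\ref{main}).

It remains to separate the variables. Where $\chi\ne0$ put
\[
M=1/\chi,\qquad p_i=M\pi_i,\qquad q_a=Mk_a,\qquad H=M\,h(t,z).
\]
By eqs.~(\ref{main}) the variables $x^i,p_j$ are canonical, they commute with
$q$ and $M$, and eqs.~(\ref{Y}) hold. Also
$\{z^I,H\}=\Lambda^{IJ}\partial h/\partial z^J=\Gamma z^I$ and
$\{M,H\}=0=\Gamma M$. Consider the seven vector fields
\begin{equation}\label{seven}
\Gamma_0=\Gamma-\{\,\cdot\,,H\},\qquad \{\,\cdot\,,p_i\},\qquad \{x^i,\,\cdot\,\}.
\end{equation}
They preserve the bracket, annihilate $q$ and $M$, and are dual to
$dt,dx^i,dp_i$. They commute with one another, because
$\Gamma_0x^i=\Gamma_0p_i=0$ and the brackets of $x^i,p_j$ are constants. Hence there
are local coordinates $(t,\bx,p,y)$ in which they become $\partial/\partial t$,
$\partial/\partial x^i$, $\partial/\partial p_i$. This is the splitting argument of
\cite{weinstein} with one field added. The coordinates $y$ commute with $t$,
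$\bx$ and $p$. Their mutual brackets, like $q$ and $M$, are annihilated by the
fields (\ref{seven}) and so depend on $y$ only. Thus the model is standard.

Finally, an isomorphism preserves $k$, $\chi$, $p$, $q$ and the fields
(\ref{seven}). The manifold $Y$ is the local space of orbits of these fields,
so the triple $(Y,q,M)$ is unique, q.e.d.

\medskip
The examples below explain the condition $\chi\ne0$, the place of the known
Lagrangians, and the need for a restriction on the field.

{\bf 1. Regular Lagrangians. Meaning of the factor $\chi$.}
It follows from eqs.~(\ref{main}) that
\begin{equation}\label{xv}
\{x^i,v^j\}=\chi\gamma^{-1}(\delta^{ij}-v^iv^j).
\end{equation}
For a regular Lagrangian the left-hand side is the spatial block of the inverse
Hessian. By Jacobi's formula for complementary minors, $\chi\ne0$ if and only if
$\det\|\partial^2L/\partial\dot\eta\,\partial\dot\eta\|\ne0$. In particular, in a
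rigid field every Lagrangian with a definite Hessian which satisfies iii) is
locally equivalent to one of the form (\ref{L}).

At a state with $\chi=0$ the position, velocity and colour all commute. This
case does occur: it arises when eqs.~(\ref{ham}) are imposed by multipliers,
$L=\lambda_I(\dot z^I-\Lambda^{IJ}\partial h/\partial z^J)$.

{\bf 2. Lagrangians on a principal bundle.}
Take $Y={\rm T}^*G$ with $\theta=q\cdot dg\,g^{-1}=s\cdot g^{-1}dg$. The functions
commuting with all $q_a$ are locally the functions of $s$. So eq.~(\ref{L}) becomes
\begin{equation}\label{LP}
L=s\cdot\omega-M(s)|\dot x|,\qquad
\omega=g^{-1}\dot g+\Ad_{g^{-1}}A_\mu\dot x^\mu .
\end{equation}
If the Hessian of $M(s)$ is non-degenerate, elimination of $s$ gives
$L=|\dot x|\,\mathcal F(\omega/|\dot x|)$, where $\mathcal F$ is the Legendre
transform of $M$. These are the regular Lagrangians of Ref.~\cite{duv}, and
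eq.~(\ref{int}) is the internal equation found there.

Conversely, consider in a rigid field any regular Lagrangian with $n$
intrinsic coordinates which satisfies iii). {\em Near a state where $\chi\ne0$
and the $dq_a$ are independent, it is equivalent to one of the form
(\ref{LP}).} Indeed, $Y$ is then symplectic of dimension $2n$. It is locally
isomorphic to $Y'={\rm T}^*G$ with its functions $q'_a$ by the uniqueness of
symplectic realizations, which goes back to Lie \cite{weinstein}.

We recall the argument. Choose points of $Y$ and $Y'$ with $q=q'$. The
independent covectors $dq_a$ and $dq'_a$ have the same mutual brackets, so
Witt's theorem gives a linear symplectic map $\psi$ of the tangent spaces with
$dq'\circ\psi=dq$. Reverse the sign of the bracket on $Y'$. Then the submanifold
$\{q=q'\}\subset Y\times Y'$ is coisotropic, and the graph of $\psi$ is a
Lagrangian subspace tangent to it. Project this subspace to the local reduced
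space, choose there a Lagrangian submanifold tangent to the projection, and
take its preimage. The preimage is Lagrangian and tangent to the graph of
$\psi$. It is therefore the graph of the required local isomorphism.

The Hessian of $M(s)$ need not be non-degenerate. Take $t$ as the parameter and
$L=-m\sqrt{1-|\bv|^2}+\frac12\|\omega\|^2$, with $m>0$ and any Euclidean norm on
$\cG$. This Lagrangian is regular. Its Hamiltonian differs from (\ref{H}) with
$M\equiv m$ by the term $\frac12\|s\|^2$, which does not affect $z$. The mass is
an invariant of the model, and the Legendre transform of a regular $\mathcal F$
is never constant. So this model is equivalent to no regular Lagrangian of
Ref.~\cite{duv}.

{\bf 3. Static magnetic fields.}
Let $A_0=0$ and $\partial_tA_i=0$. On ${\rm T}^*\R^3\times\cG^*$ take the
non-relativistic Hamiltonian $\sum_i(p_i-q\cdot A_i)^2/2m$, restricted to
$|\bv|<1$. The speed is conserved, so the trajectories obey the relativistic
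equations (\ref{wong}) with $k=\gamma q/m$. Conditions i)--iii) hold. But
$\{x^i,v^j\}=\delta^{ij}/m$, which contradicts eq.~(\ref{xv}) for $\bv\ne0$. Thus
these fields are not rigid, and the conclusion of Statement A fails in them.


\section{Rigidity of a generic gauge field}

We treat two classes of fields simultaneously: all smooth potentials, and the
smooth local solutions of the Yang--Mills equations $D^\mu F_{\mu\nu}=0$. For
either class let $\cJ^r$ be the set of $r$-jets, i.e., of Taylor polynomials of
degree $r$, of its members at a point. Jets at different points are identified
by translation.

\statement{B}{For either class and each $r\ge2$ there is a closed semialgebraic
set $\Sigma_r\subset\cJ^r$ with
\begin{equation}\label{codim}
\operatorname{codim}\Sigma_r\ \ge\ 2r-14-\tfrac12n(n+13),
\end{equation}
such that a field of this class is rigid on any open set where its $r$-jets
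avoid $\Sigma_r$.}

We shall count conditions on jets order by order, as is usual in singularity
theory \cite{gg}. A second solution of eq.~(\ref{X}) will cost at least two
conditions at almost every order, while it depends on a fixed number of
parameters. We use the following facts on semialgebraic sets \cite{bcr}. Their
images under semialgebraic maps are semialgebraic and of no greater dimension.
Closure preserves the dimension. The dimension of a set is at most that of
its projection plus the largest dimension of a fibre.

\medskip
{\bf Jets.}
In both classes $\cJ^r$ is the graph of a polynomial map over a vector space.
For $l\ge1$ each fibre of $\cJ^{l+1}\to\cJ^l$ is an affine space over a fixed
vector space $\cH_{l+1}$. In the first class this is obvious, and $\cH_{l+1}$
consists of all $\cG$-valued homogeneous polynomial potentials of degree $l+1$.
In the second class $\cH_{l+1}$ consists of those which solve the free Maxwell
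equations.

To verify the latter claim, which is the well-known formal integrability of
the Yang--Mills equations, prescribe the following analytic data: $A_0$
everywhere; $A_i$, $\partial_tA_1$, $\partial_tA_2$ at $t=0$; and $\partial_tA_3$ at
$t=x^3=0$. The Gauss law is a linear ordinary differential equation in $x^3$
which determines $\partial_tA_3$ at $t=0$. The other three equations determine
$A_i$ by the Cauchy--Kovalevskaya theorem, and the identity
$D^\nu D^\mu F_{\mu\nu}=0$ propagates the Gauss law. Thus any finite set of Taylor
coefficients of the data can be chosen freely. For any smooth solution the same
equations express each remaining coefficient as a linear function of the free
ones of the same order, as in Maxwell theory, plus a polynomial in those of
lower order. This proves the claim.

\medskip
{\bf Comparison of two fields.}
Consider a particle at rest at $x=0$, with $k\ne0$. We now use the initial values
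$(\bx_0,u_0,k_0)$ as coordinates. Accordingly we write $\Xi=(\Xi_0,\Xi_1,\Xi_2)$
and divide $B$ into blocks $B_{00},B_{01},\dots,B_{22}$. By eqs.~(\ref{wong}),
\begin{equation}\label{Xi}
\Xi_0=1+O(t^2),\qquad \Xi_1=t\,1+O(t^2),\qquad \Xi_2=O(t^2).
\end{equation}

Let $A'-A=\alpha+O(|x|^{l+2})$, where $\alpha\in\cH_{l+1}$, $l\ge1$, and $|x|$ is
the Euclidean norm. Then $F'-F=f+O(|x|^{l+1})$ with
$f_{\mu\nu}=\partial_\mu\alpha_\nu-\partial_\nu\alpha_\mu$. Define a $3\times n$ matrix
$\epsilon$ and $3\times3$ matrices $T,\beta$, all linear in $\alpha$, by
\[
f^a_{i0}(t,0)=\epsilon_i^at^l,\qquad
k\cdot\partial_jf_{i0}(t,0)=T_{ij}t^{l-1},\qquad
k\cdot f_{ij}(t,0)=\beta_{ij}t^l .
\]

Compare the solutions in the two fields which have the same initial values, and
put $\rho=|t|+|\bx_0|$. The right-hand sides of the two systems (\ref{wong})
differ by $O(\rho^l)$. By Gronwall's inequality the solutions differ by
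$O(\rho^{l+1})$. Substituting this estimate back, we get
\begin{align*}
\dot u_i'-\dot u_i&=k_0\cdot f_{i\nu}(t,\bx_0+t\bv_0)v_0^\nu+O(\rho^{l+1}),\\
\dot x'^i-\dot x^i&=\frac{\partial v^i}{\partial u_j}(u_0)\,(u'_j-u_j)+O(\rho^{l+2}).
\end{align*}
Two integrations give
\[
x'^i-x^i=\frac{\partial v^i}{\partial u_j}(u_0)\int_0^t(t-\sigma)\,
k_0\cdot f_{j\nu}(\sigma,\bx_0+\sigma\bv_0)v_0^\nu\,d\sigma+O(\rho^{l+3}).
\]
The remainder is smooth, and its estimate is locally uniform in $u_0,k_0$. So
differentiation in $\bx_0$ lowers its order by one, and differentiation in $u_0$
or $k_0$ does not lower it. At $\bx_0=0$, $u_0=0$, $k_0=k$ we obtain
\begin{equation}\label{dXi}
\begin{aligned}
\Xi_0'-\Xi_0&=\frac{t^{l+1}}{l(l+1)}\,T+O(t^{l+2}),\\
\Xi_1'-\Xi_1&=\frac{t^{l+2}}{(l+1)(l+2)}\,(T+\beta)+O(t^{l+3}),\\
\Xi_2'-\Xi_2&=\frac{t^{l+2}}{(l+1)(l+2)}\,\epsilon+O(t^{l+3}).
\end{aligned}
\end{equation}

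In both classes $\cH_{l+1}$ contains the plane waves $\alpha_0=0$,
$\alpha_i=-\lambda a_i(t+\bb\cdot\bx)^{l+1}/(l+1)$, where $\lambda\in\cG$ and
$\ba,\bb\in\R^3$ are orthonormal. For such a wave
\[
\epsilon=\ba\lambda\tp,\qquad T=l(k\cdot\lambda)\,\ba\bb\tp,\qquad
\beta=(k\cdot\lambda)(\ba\bb\tp-\bb\ba\tp).
\]
The part of the wave which is even in $\bb$ has
\begin{equation}\label{w1}
\epsilon=\ba\lambda\tp,\qquad T=\beta=0 .
\end{equation}
The part odd in $\bb$, added to the same expression with $\ba$ and $\bb$
interchanged, has
\begin{equation}\label{w2}
T=l(k\cdot\lambda)(\ba\bb\tp+\bb\ba\tp),\qquad \epsilon=0,\qquad\beta=0 .
\end{equation}

Write $\Sk S=S-S\tp$. If $Q$ is a non-zero $3\times n$ matrix, then on the span
of the waves (\ref{w1})
\begin{equation}\label{rank}
\operatorname{rank}\big(\alpha\mapsto\Sk(Q\epsilon\tp)\big)\ge2 .
\end{equation}
To see this, fix $\lambda$ with $Q\lambda\ne0$ and note that
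$\ba\mapsto Q\lambda\wedge\ba$ has rank two.

\medskip
{\bf Conditions at each order.}
Suppose that $\dim V\ge2$. By eqs.~(\ref{Xi}), the orders $t^0$ and $t^1$ of
eq.~(\ref{X}) give $B_{00}=0$ and $B_{01}=B_{01}\tp$. For $\Lambda$ the block
$B_{01}$ is the unit matrix. Subtracting a multiple of $\Lambda$ and rescaling,
we find an element of $V$ with
\begin{equation}\label{sphere}
B_{00}=0,\qquad B_{01}=B_{01}\tp,\qquad \operatorname{tr}B_{01}=0,\qquad
\operatorname{tr}BB\tp=1 .
\end{equation}
The skew matrices satisfying eqs.~(\ref{sphere}) form a sphere of dimension
$7+6n+n(n-1)/2$. For them
\begin{equation}\label{Xb}
X=\Sk\big(\Xi_0B_{01}\Xi_1\tp+\Xi_0B_{02}\Xi_2\tp+\Xi_1B_{12}\Xi_2\tp\big)
+\Xi_1B_{11}\Xi_1\tp+\Xi_2B_{22}\Xi_2\tp .
\end{equation}

Fix $k\ne0$ and a matrix $B$ on this sphere. Call a field of our class
{\em admissible} if $X(t)=O(t^{2r+2})$, and let $Z(k,B)\subset\cJ^r$ be the set
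of $r$-jets of admissible fields. Each Taylor coefficient of $\Xi$ is a
polynomial in $k$ and in a finite jet of $A$. Hence the sets $Z(k,B)$ form a
semialgebraic family. We claim that
\begin{equation}\label{Z}
\operatorname{codim}Z(k,B)\ge2(r-2).
\end{equation}

Let $A$ and $A'$ be admissible and have the same $l$-jet, $1\le l\le r-1$. Their
$(l+1)$-jets differ by some $\alpha\in\cH_{l+1}$. The coefficients of $X'-X$
vanish up to order $2r+1$, and we compute the leading one from
eqs.~(\ref{Xi}), (\ref{dXi}) and (\ref{Xb}). There are three cases.

(a) Let $B_{01}\ne0$ or $B_{02}\ne0$. The coefficient of $t^{l+2}$ gives
\begin{equation}\label{ca}
\Sk\Big(\frac{l+2}{l}\,TB_{01}+B_{01}(T+\beta)\tp+B_{02}\epsilon\tp\Big)=0 .
\end{equation}
If $B_{02}\ne0$, this linear condition on $\alpha$ has rank at least two by
eq.~(\ref{rank}). If $B_{01}\ne0$, use the waves (\ref{w2}) with
$k\cdot\lambda\ne0$. Take $\ba,\bb$ from an orthonormal eigenbasis of $B_{01}$,
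with eigenvalues $b_1,b_2$. The left-hand side of eq.~(\ref{ca}) becomes
\[
\frac2l\,(TB_{01}-B_{01}T)=2(k\cdot\lambda)(b_2-b_1)(\ba\bb\tp-\bb\ba\tp).
\]
Since $B_{01}$ is traceless and non-zero, the eigenvalues differ for at least
two of the three pairs of basis vectors. The rank is again at least two.

(b) Let $B_{01}=0$ and $B_{02}=0$. Then $X=t^2B_{11}+O(t^3)$, so $Z(k,B)$ is empty
unless $B_{11}=0$. If $B_{11}=0$ and $B_{12}\ne0$, the coefficient of $t^{l+3}$ in
$X'-X$ gives $\Sk(B_{12}\epsilon\tp)=0$, and eq.~(\ref{rank}) applies.

(c) Let $B_{22}$ be the only non-zero block. Denote by $d$ the order of the zero
of $\Xi_2B_{22}$ at $t=0$, and put $d=r+2$ if this order is greater. By
eqs.~(\ref{dXi}) with $l=r$, the number $d$ depends only on the $r$-jet. Its
values divide $Z(k,B)$ into finitely many semialgebraic pieces. We treat each
piece separately, so that $A$ and $A'$ have the same $d$.

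If $l\le d-3$, both $\Xi_2B_{22}$ and $\Xi_2'B_{22}$ are $O(t^{l+3})$. Hence
$\epsilon B_{22}=0$, and this condition has rank at least three by
eq.~(\ref{w1}). If $l\ge d-1$, then $\Xi_2B_{22}=Qt^d+O(t^{d+1})$ with $Q\ne0$.
Putting $\Delta=\Xi_2'-\Xi_2$ we have
\[
X'-X=\Sk(\Xi_2B_{22}\Delta\tp)+\Delta B_{22}\Delta\tp .
\]
The last term is $O(t^{2l+4})$, while $d+l+2\le2l+3\le2r+1$. So the coefficient
of $t^{d+l+2}$ gives $\Sk(Q\epsilon\tp)=0$, and eq.~(\ref{rank}) applies. Only
the value $l=d-2$ has given no condition.

Now let $Z_l$ be the projection to $\cJ^l$ of the set $Z(k,B)$ or, in case (c), of
one of its pieces. We have shown that all fibres of $Z_{l+1}\to Z_l$ have
dimension at most $\dim\cH_{l+1}-2$ for $l=1,\dots,r-1$, with at most one
exceptional value of $l$. Summation over $l$ proves eq.~(\ref{Z}).

\medskip
{\bf The exceptional set.}
Take the union of the sets $Z(k,B)$ over all $k\ne0$ and all $B$ on the sphere
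(\ref{sphere}). Apply to it all Lorentz boosts, and let $\Sigma_r$ be the closure
of the result. This set is semialgebraic, and its codimension is at least
\[
2(r-2)-n-\Big(7+6n+\frac{n(n-1)}2\Big)-3,
\]
which is the right-hand side of eq.~(\ref{codim}). If a field is not rigid, it
has a charged solution with $\dim V\ge2$. Choose a point on this world line and
pass to the rest frame there. In that frame the $r$-jet of the field lies in
some $Z(k,B)$, so the original jet lies in $\Sigma_r$, q.e.d.

\medskip
For $r>9+n(n+13)/4$ the codimension exceeds four. One can take $r=13$ for
$U(1)$, $r=22$ for $SU(2)$ and $r=52$ for $SU(3)$. The set $\Sigma_r$ is closed
and is a finite union of submanifolds. By Thom's theorem \cite{gg}, the
potentials whose jet maps are transversal to these submanifolds are dense in
the Whitney $C^\infty$ topology. Since $\dim U=4$, transversality here means that
the jet map avoids $\Sigma_r$, and this is an open condition. Thus {\em the rigid
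fields contain an open dense subset of all smooth gauge fields on $U$}.

In the Yang--Mills class the complement of $\Sigma_r$ is open, dense and of full
measure in $\cJ^r$. Every solution whose jet at a point lies in this complement
is rigid near that point. In both classes rigidity holds for all velocities
and all non-zero colours, including those on singular coadjoint orbits.


\section{Transition to arbitrary gauge fields}

So far a model had to work in one field only, and it could depend on that field
in any way. The Lagrangians of Refs.~\cite{kerner,bmss,duv} have a further
property: one expression serves for all fields. For regular Lagrangians this
property replaces rigidity.

Choose either class of fields. Let $L$ and $k$ be smooth functions of the state
$(t,\bx,\eta,\dot\bx,\dot\eta)$ and of the $l$-jet of $A$ at $(t,\bx)$, for some
$l\ge1$. They are defined on an open subset $\Omega$ of the product of the state
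space and $\cJ^l$. We call $L$ {\em universal} if it is regular, if $k\ne0$ on a
dense subset of $\Omega$, and if in every field of the class the variables
$(\bx,u,k)$ obey eqs.~(\ref{wong}) along the extremals.

\statement{C}{For a universal Lagrangian, eqs.~(\ref{main}) hold with a
conserved $\chi$ in every field of the class, rigid or not. Near each state with
$\det\|\partial^2L/\partial\dot\eta\,\partial\dot\eta\|\ne0$ the system takes the
form (\ref{Y}), (\ref{H}) with a symplectic $Y$. Its dynamics therefore splits
into eqs.~(\ref{wong}) and (\ref{int}).}

Indeed, take $r>l$ so large that $\Sigma_r$ has positive codimension. The
quantities
\[
\{z^I,z^J\}-\{x^1,\pi_1\}\Lambda^{IJ}(z)
\]
are continuous functions of the state and of the $r$-jet of the field. Consider
a state and a jet such that $k\ne0$ and the jet is outside $\Sigma_r$. Any field
of the class with this jet is rigid near the given point. As in Section 3, the
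matrix $\{z^I,z^J\}$ lies in $V$, so the above quantities vanish. Such pairs are
dense, because the projection $\cJ^r\to\cJ^l$ is open and $\Sigma_r$ is nowhere
dense. Hence the quantities vanish identically. The derivation of the
conservation law, of the second of eqs.~(\ref{main}) and of the standard form
used only this identity. By Example 1 the determinant condition means
$\chi\ne0$, q.e.d.

\medskip
In particular, no universal Lagrangian reduces to the non-relativistic model
of Example 3 in a static magnetic field.


\section{Conclusions}

We have shown that in a generic gauge field the Wong world lines and the
commutativity of positions determine the mechanics of a coloured particle. The
colour variable, its Lie--Poisson brackets, the conserved mass and the minimal
coupling all follow from these two requirements. Where $\chi\ne0$, the remaining
freedom is exactly a Poisson manifold $Y$ with colour functions $q_a$ and an
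invariant mass function $M$. The splitting which Ref.~\cite{duv} established for
one family of Lagrangians thus holds for all such descriptions. The regular
members of that family correspond to $Y={\rm T}^*G$ and a mass function with
non-degenerate Hessian.

The classification is local in general. It becomes global if $\chi$ has no zeros
and the fields (\ref{seven}) are complete, since their flows then identify $\cE$
with $\R^7\times Y$. Degenerate Lagrangians are covered when their reduced
brackets satisfy conditions i) and ii). At states with $\chi=0$ we obtain only
eqs.~(\ref{main}). We have bounded the codimension of the non-rigid fields but
have not listed them, and we do not claim that the bound (\ref{codim}) is sharp.
Curved space-time and spin-dependent forces were not considered.

For canonical quantization the result means that a change of Lagrangian within
this scope cannot alter the brackets of position, momentum and colour. An
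additional quantum number, such as the flavour suggested in \cite{duv}, has to
be sought in the triple $(Y,q,M)$.


\end{document}
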